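\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\OB}{\mathrm{OB}}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Contact vector fields without closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every closed contact manifold of dimension at least $19$ carries a smooth contact vector field with no zeros and no periodic orbits. In these dimensions the contact analogue of the Seifert conjecture therefore fails for every contact structure, including the standard one on the sphere. The main step is to show that the Euler characteristic of the page of a supporting open book can be prescribed arbitrarily, using Liouville pages which are not Weinstein.
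\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our purpose is to decide, in high dimensions, whether a contact structure can force all of its contact vector fields to have a closed orbit. Contact manifolds are connected and cooriented unless stated otherwise. A vector field is called \emph{aperiodic} if it has neither zeros nor periodic orbits.

For arbitrary vector fields this is Seifert's problem, solved negatively in \cite{Wil,Kup}. For contact vector fields everywhere transverse to the contact distribution it is the Weinstein conjecture, proved in dimension three in \cite{Tau}. The intermediate question was raised by Cant and Uljarevi\'c \cite[\S1.3]{CU}, who developed selective Floer cohomology in order to detect orbits of general contact vector fields. Our answer is the following:

\begin{theorem}\label{thm:main}
Every closed contact manifold of dimension $2n+1\ge 19$ carries a smooth aperiodic contact vector field.
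\end{theorem}

Here is an outline. A supporting open book with page $P$ determines a contact vector field whose only recurrence comes from the Liouville flow on two opposite pages. It therefore suffices to find a page with an aperiodic Liouville vector field, and this requires $\chi(P)=0$. In \S\ref{sec:admissible} we introduce \emph{admissible} Liouville domains, which are built from Weinstein handles and aperiodic pieces. For these there is no further obstruction:

\begin{theorem}\label{thm:chi-zero}
Suppose $Y^{2n+1}$, $n\ge 4$, is supported by an open book with connected binding and an admissible page $P$ with $\chi(P)=0$. Then $Y$ carries an aperiodic contact vector field.
\end{theorem}

The difficulty is to achieve $\chi(P)=0$. Stabilization increases $(-1)^{n}\chi(P)$, but among Weinstein pages this number is bounded below. For instance, a Weinstein page of $S^{2n+1}$ has reduced homology only in degree $n$, so that:
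\begin{equation}\label{eq:sphere-bound}
(-1)^{n}(\chi(P)-1)\ge 0.
\end{equation}
In particular no Weinstein page of $S^{4j+1}$ has Euler characteristic zero. Most of the paper is devoted to breaking this inequality:

\begin{theorem}\label{thm:sphere}
For $n\ge 9$, the standard contact sphere $S^{2n+1}$ is supported by an open book with connected binding and an admissible page $P$ satisfying $(-1)^{n}(\chi(P)-1)<0$.
\end{theorem}

\begin{cor}\label{cor:any-chi}
For every closed contact manifold of dimension $2n+1\ge19$ and every integer $e$, there is a supporting open book with connected binding and an admissible page of Euler characteristic $e$.
\end{cor}
\begin{proof}
Begin with a Weinstein open book \cite{Gir02,BCHH}. Connected sum with the open book of Theorem \ref{thm:sphere} decreases $(-1)^{n}\chi(P)$. Connected sum with the open book of $S^{2n+1}$ with page $T^{*}S^{n}$ increases it by exactly one. Neither operation changes the contact manifold.
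\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $e=0$ in Corollary \ref{cor:any-chi} and apply Theorem \ref{thm:chi-zero}.
\end{proof}

Our vector fields are tangent to the contact distribution along a hypersurface, so the theorem says nothing about the Weinstein conjecture. The bound $19$ comes from the surgeries in \S\ref{sec:proof-sphere}. We do not know whether Theorem \ref{thm:main} holds in dimensions $5$ through $17$.

\subsection{A filling with a negative number of vanishing cycles}\label{sec:intro-filling}

If $W^{10}$ is the total space of a Lefschetz fibration over the disk with fiber $P$, then $\chi(P)-\chi(W)$ is the number of vanishing cycles. This difference is non-negative, for homological reasons, whenever $W$ is a Weinstein domain and $P$ is a Weinstein page of $\bd W$. We deduce Theorem \ref{thm:sphere} from the failure of this inequality for Liouville domains:

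\begin{theorem}\label{thm:filling}
There is a connected admissible Liouville domain $W^{10}$, and a Weinstein page $P$ of an open book supporting $\bd W$, such that $\chi(P)<\chi(W)$. Moreover $TW$ is stably trivial as a complex bundle, and $W$ has a smooth handle decomposition with indices at most $6$.
\end{theorem}

The idea is as follows. Using McDuff's domain \cite{McD} it is easy to build a Liouville domain $W_{1}$ with large Euler characteristic whose boundary is diffeomorphic to a sphere. One has no control over the pages of $\bd W_{1}$. However, we will present a connected sum with $d$ copies of $\bd W_{1}$ as a surgery along a \emph{periodic} Legendrian, in the $d$-fold cyclic cover of an overtwisted manifold which does not depend on $W_{1}$. We then show that such a surgery costs a number of Dehn twists independent of $d$. For large $d$, the Euler characteristic of the filling outgrows that of the page.

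\subsection{Aperiodic vector fields without symmetry}

The aperiodic examples in \cite{CU} are lifts to $ST^{*}N$ of aperiodic vector fields on $N$. In each of them an anticontact involution exchanges the positive and negative regions, and \cite[\S1.3]{CU} asks for an example with no such symmetry.

One obtains an example by applying Theorem \ref{thm:main} to a homotopy $29$-sphere of order three \cite{KM}, with a contact structure supplied by \cite{BEM}. In this dimension an anticontact diffeomorphism reverses orientation, and the manifold has no orientation reversing diffeomorphism.

\subsection{Comparison with earlier constructions}

Theorem \ref{thm:chi-zero} is a Liouville version of Asimov's pairing of handles into round handles \cite{Asi} (see also \cite{Ada}), combined with Wilson's plugs \cite{Wil}. Joining many disjoint balls into one, as we do in \S\ref{sec:few-twists}, goes back to Takens \cite{Tak}.

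Overtwisted convex hypersurfaces in high dimensions were first found by Honda and Huang \cite{HH}. The one in \S\ref{sec:ot-convex} is built differently, by the stacking of cobordisms used in \cite{CoE,Laz}. The suspension in \S\ref{sec:suspension} is a contact form of the construction of \cite{KN}, and Lemma \ref{lem:mather} is Mather's trick \cite{Mat}.

\section{Open books and aperiodic vector fields}\label{sec:open-books}

This section fixes conventions and proves Theorem \ref{thm:chi-zero}. We freely use the handle calculus and the subcritical $h$-principles of \cite{CE}. Corners are always understood to be rounded.

\subsection{Cotangent handles}\label{sec:cotangent}

Let $(P,\lambda)$ be a Liouville domain with Liouville vector field $Z$ and completion $\widehat{P}$. The complement of the core in $\widehat P$ is $\bd P\times (0,\infty)$, where $\lambda=r\alpha$. We set $r=0$ on the core.

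Let $L$ be a compact manifold whose boundary is divided into $\bd_{-}L$ and $\bd_{+}L$. Choose a $C^{1}$-small vector field $V$ on $L$ which points inward along $\bd_{-}L$ and outward along $\bd_{+}L$. The sum of $p\,\bd_{p}$ and the cotangent lift of $V$ is a Liouville vector field on $T^{*}L$. It projects to $V$, and it increases $|p|$ off the zero section.

The disk bundle with this Liouville structure can be attached along any Legendrian embedding of $\bd_{-}L$; compare \cite{EGL}. We call it a \emph{cotangent handle} and denote it by $T^{*}L$. Up to Liouville homotopy the result does not depend on $V$. If $V$ is gradient-like, it consists of one Weinstein handle for each zero of $V$. A Weinstein handle of index $j$ is the case $L=D^{j}\times D^{n-j}$.

When $K=\bd M=\bd_{-}M$ is a closed Legendrian in $Y$, we write $Y(K,M)$ for the contact manifold obtained by attaching $T^{*}M$.

\subsection{Open books}\label{sec:ob}

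We write $\OB(P,\varphi)$ for the contact open book with page $P$ and monodromy $\varphi$. Away from the binding, and from a thin slice containing the monodromy, it is $\widehat{P}\times I$ with the form $\lambda+dz$. Here $z\in\R/\ell\Z$, and $\ell$ can be taken as large as we like. Near the binding the form is proportional to $\alpha+dz/r$, and $(r^{-1/2},\theta)$ are polar coordinates, where $\theta=2\pi z/\ell$.

The following facts are standard; see \cite{Gir02,Gir20,vK}.
\begin{enumerate}[label=(O\arabic*)]
\item\label{o:homotopy} A Liouville homotopy of the page, along which the monodromy is transported, does not change the contact manifold. Boundary connected sum of open books yields contact connected sum.
\item\label{o:handle} Let $\mathfrak{h}$ be a cotangent handle, or the product of one with a Liouville domain. Attaching $\mathfrak{h}$ to the page has the effect of attaching $\mathfrak{h}\times\C$ to the contact manifold. Indeed, near its binding the open book agrees with $\bd(P\times \C)$.
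\item\label{o:twist} Surgery on a Legendrian sphere in $\widehat{P}\times I$ whose projection to $\widehat{P}$ is embedded composes the monodromy with a Dehn twist, and leaves the page unchanged.
\end{enumerate}

\subsubsection{Open books as functions}\label{sec:functions}

Let $F$ be a complex valued function on the symplectization of $Y$, homogeneous of degree one, and suppose that:
\begin{equation}\label{eq:bracket}
\set{\Re F,\Im F}>0.
\end{equation}
The sign of the bracket is chosen so that this holds for $w^{2}$ on $\C\setminus0$. Then $\set{F=0}$ is the cone over a contact submanifold, and $\arg F$ increases along the Hamiltonian flow of $|F|$. Hence $F$ defines a supporting open book, whose completed page is $\set{F=1}$; see \cite{Gir20}.

Conversely, on $\OB(P,\varphi)$ set $F=e^{i\theta}$ on the graph of the form $u(r)(\lambda+dz)$. Here $u=1$ for $r\le 1$, $u=r^{-1/2}$ for large $r$, and $(ru)'>0$. This $F$ is smooth and satisfies \eqref{eq:bracket}, and the Liouville vector field of $u\lambda$ is a positive multiple of $Z$.

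\subsubsection{The associated vector field}\label{sec:vector-field}

Let $X$ be the contact vector field generated by $\Im F$. Its lift to the symplectization preserves $\Im F$ and increases $\Re F$. Consequently:
\begin{enumerate}
\item $\cos\theta$ strictly increases along $X$ wherever $\Im F\ne 0$;
\item $X$ is tangent to $\set{\Im F=0}$, inside which it crosses the binding transversally, always from the page $\theta=\pi$ to the page $\theta=0$;
\item $X$ is a negative multiple of $Z$ on the page $\theta=0$, and a positive multiple of $Z$ on the page $\theta=\pi$.
\end{enumerate}
For (3), note that the Liouville field of $\set{F=\pm1}$ is the ambient Liouville field, corrected by the multiple of the lift of $X$ which keeps $\Re F$ constant.

Thus the cores of these two pages form an attractor--repeller pair, and \emph{$X$ is aperiodic whenever $Z$ is}.

\subsection{Admissible domains}\label{sec:admissible}

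A Liouville domain is \emph{admissible} if $Z$ has no non-constant periodic orbit, and the core has a finite Morse decomposition \cite{Con} in which each Morse set either is a single hyperbolic zero or contains no zero.

Equivalently, the domain is a stack of Liouville cobordisms, each of which is either aperiodic or an elementary Weinstein cobordism with one hyperbolic zero. Weinstein domains are admissible after a perturbation. Admissibility is preserved by products and by stacking. A Liouville homotopy of one cobordism in a stack does not affect the dynamics in the others.

\begin{lemma}\label{lem:wilson}
If $L$ is connected, $\dim L\ge 4$, and $\chi(L,\bd_{-}L)=0$, then the cobordism defined by the cotangent handle $T^{*}L$ is homotopic to an aperiodic one.
\end{lemma}
\begin{proof}
By Hopf's theorem $V$ can be chosen without zeros. Its periodic orbits lie in a compact subset of the interior of $L$, and they are removed by inserting plugs there \cite{Wil}. Rescale $V$ to be small. The zeros and periodic orbits of $Z$ are exactly those of $V$.
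\end{proof}

\subsection{Proof of Theorem \ref{thm:chi-zero}}

By \S\ref{sec:vector-field} and \ref{o:homotopy}, it suffices to deform $P$ to a stack of aperiodic cobordisms. Let us call a handle as in Lemma \ref{lem:wilson} a \emph{block}.

First we remove the handles of index $n$. On the core disk of such a handle choose a function with three critical points, of indices $n-2$, $n-1$ and $n$. The last two form a block, and a subcritical handle is left over.

Next let $T^{*}L$ be a subcritical handle, so that $\bd_{+}L\neq\emptyset$. The core of $P$ has measure zero. After perturbing the gluing map at the level just above the handle, some small ball in this level, centered at a point of $\bd_{+}L$, therefore flows out to $\bd P$.

In this ball attach a cancelling pair of handles $a,b$, with $a$ attached along $\bd_{+}L$. Take their indices to be $(1,2)$ if $L$ has even index, and $(2,3)$ if $L$ has odd index. Then $L$ and $a$ together form a block. Since nothing later is attached along the ball, $b$ can be moved to the top of the stack.

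After doing this for every handle, all remaining zeros belong to handles of index $2$ or $3$. These are attached simultaneously to one level, which is connected because $\bd P$ is. Since $\chi(P)=0$, the Poincar\'e--Hopf theorem shows that the two indices occur equally often.

Pair these handles off. For each pair $L_{2},L_{3}$, join $\bd_{-}L_{2}$ to $\bd_{-}L_{3}$ by a thin Legendrian band along an isotropic arc. This presents the pair as the single cotangent handle on $L_{2}\natural L_{3}$, which is a block. Lemma \ref{lem:wilson} finishes the proof.\qed

\section{Legendrian surgery with few Dehn twists}\label{sec:few-twists}

In this section $P$ is a Weinstein domain of dimension $2n\ge 6$ and $B=\bd P$. We bound the number of Dehn twists needed to realize $Y(K,M)$ in terms of the number of heights at which $K$ is singular. It is essential that the number of singularities at each height plays no role.

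\subsection{General position}\label{sec:general-position}

Let $\Pi=\set{(r,z):r>0}$. Off the core, $\widehat{P}\times\R$ is $B\times\Pi$ with the contact form $\alpha+dz/r$. Let $\pi$ be the projection to $B$. A Legendrian in $B\times \Pi$ is the trace of a \emph{movie} $\kappa_{z}\subset B$, obtained by projecting its level sets. The movie has the negative contact Hamiltonian $-1/r$.

A compact Legendrian $K\subset P\times \R$ is \emph{in general position} if the following holds. Outside a finite set of \emph{singular heights}, each level set of $z$ is regular, misses the core, and is embedded by $\pi$. At a singular height this fails only at finitely many \emph{events}, all of the same type and index, with disjoint images in $B$. The types are:
\begin{enumerate}[label=(\alph*)]
\item\label{e:cross} two points of the level set have the same image in $B$, and the two branches are transverse in $\ker\alpha$;
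\item\label{e:morse} $z$ has a non-degenerate critical point off the core; then $\bd_{r}$ is tangent to $K$, and we require $\mathrm{Hess}\,z(\bd_{r},\bd_{r})\ne0$;
\item\label{e:cocore} $K$ contains a horizontal copy of the cocore $C$ of a critical handle of $P$, whose cylindrical end bends upward.
\end{enumerate}

\begin{lemma}\label{lem:general-position}
Every closed Legendrian in $\OB(P,\varphi)$ is isotopic to one in general position in $P\times I$, with one event at each singular height.
\end{lemma}
\begin{proof}
A generic Legendrian misses the repeller of $X$, which is isotropic. The flow of $X$ then carries it into $P\times I$. Generically its projection meets the core transversally, in finitely many points of the top strata, at distinct heights.

Apply the contact flow of $Z+z\bd_{z}$ for a long time. By the inclination lemma, the part of the Legendrian over $P$ becomes a union of disks whose projections are $C^{1}$-close to cocores. We isotope these disks to be of type \ref{e:cocore}. The remainder lies in $B\times\Pi$, where events of types \ref{e:cross} and \ref{e:morse} are the generic ones. Finally scale back into $P\times I$.
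\end{proof}

The result of this section is the following:

\begin{prop}\label{prop:few}
Let $K\subset Y=\OB(P,\varphi)$ be a closed Legendrian in general position with $\mu$ singular heights. Let $M$ be a compact manifold with $c$ components, none closed, and $\bd M=K$. Suppose the events at any one height belong to a single component of $M$. Then $Y(K,M)$ has a Weinstein page $P'$ with:
\begin{equation*}
\chi(P')=\chi(P)+\chi(M,K)+(-1)^{n}s,\qquad 0\le s\le \mu+c(n+1).
\end{equation*}
\end{prop}

We will cut $M$ into $s$ balls, each of which contributes one Dehn twist. Two preliminary lemmas are needed.

\subsection{Splitting along the binding}

\begin{lemma}\label{lem:split}
Let $\Lambda=L_{1}\cup L_{2}$ be a Legendrian in $\OB(P,\varphi)$ which meets the binding in $\sigma=\bd L_{1}=\bd L_{2}$, and which near $\sigma$ is the product of $\sigma$ with a diameter of the normal disk. Let $M=M_{1}\cup_{A}M_{2}$, where $\bd A=\sigma$ and $\bd M_{i}=L_{i}\cup A$.

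Then attaching $T^{*}M$ along $\Lambda$ is equivalent to attaching $T^{*}A$ to the page along $\sigma$, and then attaching each $T^{*}M_{i}$ along the union of $L_{i}$ with the core of the new handle in the page where $L_{i}$ ends.
\end{lemma}
\begin{proof}
Choose the vector field on $M$ so that the bicollar $A\times[-1,1]$ is attached first, along $\sigma\times[-1,1]$. On the bicollar take $V=V_{A}+\frac12 x\bd_{x}$. This cotangent handle is $T^{*}A\times\C$, attached along $\sigma\times\set{0}$, so \ref{o:handle} applies. Its free boundary $A\times\set{\pm1}$ is the core of $T^{*}A$ in two opposite pages. The rest of $M$ is $M_{1}\sqcup M_{2}$, attached along the stated Legendrians.
\end{proof}

\subsection{Thin slabs}

\begin{lemma}\label{lem:slab}
Consider a Legendrian in $B\times \Pi$ in general position, whose events at height $0$, if any, are of type \ref{e:cross} or \ref{e:morse}. Let $G$ be its part in $|z|\le\delta$. For small $\delta$, the union of $G$ with the outward radial cylinders over its top and bottom boundaries projects injectively to $B\times(0,\infty)$.
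\end{lemma}
\begin{proof}
We claim that for small $\delta$:
\begin{enumerate}[label=($\ast$)]
\item if $p\ne p'$ lie in $G$ and $\pi(p)=\pi(p')$, then their radii differ, say $r(p)<r(p')$, and either $|z(p)|<|z(p')|$ or both heights are zero.
\end{enumerate}
This implies the lemma. By the first assertion, $G$ projects injectively. By the second, no point of $G$ lies radially outward from a point with $|z|=\delta$, and no two such points lie on the same ray.

By compactness, pairs as in ($\ast$) occur only near the events. Along a curve of such pairs the Legendrian condition gives:
\begin{equation}\label{eq:double-curve}
\frac{dz(p)}{r(p)}=-\alpha=\frac{dz(p')}{r(p')}.
\end{equation}

In case \ref{e:cross}, the two sheets of $\pi(G)$ meet transversally in a curve. The form $\alpha$ does not vanish on this curve, since the branches of $\kappa_{0}$ are transverse. The radii at the event differ because the Legendrian is embedded. Integrating \eqref{eq:double-curve} from the event proves ($\ast$).

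In case \ref{e:morse}, identify the normal bundle of $G$ in the contact distribution with $T^{*}G$. The class of $\bd_{r}$ corresponds to $-dz/r^{2}$, which vanishes transversally at the event. This says that $\pi|_{G}$ has a Whitney umbrella there, with kernel $\bd_{r}$. Its double points form a curve tangent to $\bd_{r}$, whose two halves are paired with each other.

On one half $r$ exceeds its value at the event, and on the other half it is smaller. Since $\mathrm{Hess}\,z(\bd_{r},\bd_{r})\ne0$, the function $|z|$ increases along each half. Integrating \eqref{eq:double-curve} again proves ($\ast$).
\end{proof}

\subsection{Removing one ball}\label{sec:one-ball}

\subsubsection{Stages}

A \emph{stage} is a presentation:
\begin{equation*}
Y(K,M)\cong \OB(P',\varphi')(\Lambda,M^{+})
\end{equation*}
in which $P'$ is Weinstein and $\Lambda$ has the following form.
\begin{enumerate}
\item There is a Legendrian $K^{+}\subset P\times[z_{0},\infty)$ in general position. Its boundary is a non-singular level set at height $z_{0}$, with image $\kappa\subset B$.
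\item There is a compact manifold $H$ with $\bd H=\kappa$, such that $P'$ is obtained from $Q=P\cup_{\kappa}T^{*}H$ by attaching Weinstein handles.
\item $\Lambda\subset Q\times I$ is the union of $K^{+}$, the outward radial cylinder over $\bd K^{+}$, and the core $H\times\set{z_{0}}$.
\end{enumerate}
Initially $P'=P$, $K^{+}=K$, $M^{+}=M$ and $H=\emptyset$.

We may \emph{advance} a stage by raising $z_{0}$ through non-singular heights. Then $\kappa$ moves by a Legendrian isotopy, $Q$ and $P'$ move by Weinstein homotopies, and $\Lambda$ stays embedded.

Advance to just below the lowest singular height of $K^{+}$. Let $E\subset K^{+}$ be the following union of small $n$-disks around the events at this height:
\begin{itemize}
\item for each branch of a crossing, a half-disk resting on $\kappa$;
\item for each critical point of index $j$, a $j$-handle attached to $\kappa$;
\item for each cocore, the cocore itself, regarded as a $0$-handle.
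\end{itemize}
If $K^{+}$ is empty, put $E=\emptyset$.

\begin{lemma}\label{lem:step}
Let $A\subset H$ be a compact submanifold of codimension zero which meets $\kappa$ in a small neighborhood of $E\cap\kappa$. Let $T\subset M^{+}$ be an $(n+1)$-ball with $T\cap\Lambda=A\cup E$, and let $A'$ be the closure of $\bd T\setminus\Lambda$.

Then there is a new stage in which $T$ is removed from $M^{+}$, the handle $T^{*}A'$ is attached to $P'$, and $H$ is replaced by $(H\setminus A)\cup A'$. If $K^{+}\neq\emptyset$, its lowest singular height disappears.
\end{lemma}

\subsubsection{Movies along arcs}

The proof uses the following construction. Let $\gamma\subset\Pi$ be an embedded arc. An area preserving parametrization of a neighborhood of $\gamma$, by a neighborhood of the zero section in $T^{*}[0,1]$, lifts to a contactomorphism of the products with $B$. The lift is unique up to the Reeb flow.

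A slow movie $\mathfrak{m}$, constant near its ends, therefore defines a Legendrian $\mathfrak{m}\times\gamma$. A constant movie drifts along the Reeb flow by $-\int dz/r$; in particular there is no drift along radial segments. Deforming $\gamma$, reparametrizing $\mathfrak{m}$, or composing $\mathfrak{m}$ with an ambient contact isotopy changes the Legendrian by an isotopy. We keep the end adjacent to $K^{+}$ fixed. Any motion of the other end is absorbed by a Weinstein homotopy of the handles attached there.

\subsubsection{Proof of Lemma \ref{lem:step}}

Assume first that the events are not of type \ref{e:cocore}. Let $O\subset B$ be a union of small balls around their images, and let $t$ denote height measured from the events.

Outside $O$ the movie is an isotopy for small $|t|$. Compose it with the inverse of an ambient isotopy, and with a Reeb drift fast enough to keep it negative. Near $t=0$ the Legendrian then has the form $\mathfrak{m}\times\gamma$, with $\gamma$ vertical and $\mathfrak{m}$ constant outside $O$. Let $\mathfrak{m}_{\delta}$ be the part $|t|\le\delta$ of $\mathfrak{m}$, reparametrized to be constant near its ends. It occupies a region of $\Pi$ whose area tends to zero with $\delta$.

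\smallskip\noindent\emph{Step 1: moving the events outward.} Insert a collar of $\kappa$ in $H$, and let $H^{0}$ be the union of this collar with $H\setminus A$. This is a cobordism from $\kappa$ to $\sigma=\bd A$. Choose a gradient-like field on $H$ for which $H^{0}$ is attached before $A$, and which is vertical in the collar over $\kappa\cap A$. Then:
\begin{equation*}
Q=Q^{0}\cup_{\sigma}T^{*}A,\qquad Q^{0}=P\cup_{\kappa} T^{*}H^{0},
\end{equation*}
and the handles of $Q^{0}\setminus P$ can be taken so thin that they miss the cone over $O$.

Slide $\mathfrak{m}_{\delta}$ onto the radial part of $\Lambda$. Outside $O$ the Legendrian is then an ordinary radial cylinder. We may therefore continue sliding, through the cone over $O$, into a long collar of $B^{0}=\bd Q^{0}$. What remains in $Q^{0}\times I$ is the part of $K^{+}$ above the events, its radial cylinder, and a copy of $H^{0}$ in which the collar has been replaced over $O$ by the one after the events.

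\smallskip\noindent\emph{Step 2: reaching the binding.} In the collar of $B^{0}$, deform the radial arc so that, starting from $A$, it runs inward, rises vertically, and runs inward again. Place $\mathfrak{m}_{\delta}$ on the vertical part and undo the reparametrization. That part becomes the slab $G=\set{|t|\le\delta}$ of a negative movie in $B^{0}$ which does not depend on $\delta$. We now fix $\delta$ so small that Lemma \ref{lem:slab} applies to $G$.

The handle $T^{*}A$ is now attached along the bottom of $G$. Let $\sigma'\subset B^{0}$ be the top of $G$. It is disjoint from the bottom by Lemma \ref{lem:slab}. By general position it is also disjoint from the isotropic attaching loci of the other handles of $P'\setminus Q^{0}$. Hence the cone over $\sigma'$ reaches infinity in $\widehat{P}'$.

Just above $G$, push a thin finger of the arc outward along this cone until it touches the binding. Now $\Lambda=L_{1}\cup L_{2}$, where $L_{1}$ consists of $A$, $G$ and two outward cylinders. Up to collars, $L_{1}$ is the subset $A\cup E$ of $\Lambda$. By Lemma \ref{lem:slab}, its projection to $\widehat{P}'$ is embedded. Finally, translate $L_{1}$ downward in $z$ until $L_{1}$ and $L_{2}$ reach the binding along opposite pages. Since $\ell$ is large, neither piece meets the monodromy.

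\smallskip\noindent\emph{Step 3: splitting.} Apply Lemma \ref{lem:split} with $M_{1}=T$. The page becomes $P'\cup_{\sigma'}T^{*}A'$. The ball $T$ is attached along the sphere $L_{1}\cup A'$, whose projection is embedded. By \ref{o:twist} this only changes the monodromy.

The other Legendrian is $L_{2}\cup A'$. It has the form required of a stage, with respect to the subdomain $Q^{0}\cup_{\sigma'}T^{*}A'$. The new page is obtained from this subdomain by attaching Weinstein handles, because $\sigma'$ is disjoint from the other attaching loci.

\smallskip
It remains to treat type \ref{e:cocore}. Here $O=\emptyset$. First advance the other components of the level set slightly past the height of the cocores. Then perform Step 2 with the constant movie, and also push the upward bend of each cocore out to the binding. Generically the cones over the spheres $\bd C$ avoid $\sigma$ and all attaching loci. Thus $L_{1}$ acquires the completed cocores as extra components, and its projection is still embedded. Step 3 is unchanged.\qed

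\subsection{Proof of Proposition \ref{prop:few}}

We apply Lemma \ref{lem:step} repeatedly, keeping the part of $H$ in each component of $M^{+}$ connected or empty. Each step concerns a single component.

Suppose the disks of $E$ meet $\kappa$. Let $A$ be a neighborhood of $E\cap\kappa$ in $H$, together with bands joining the disks of $E$ in the pattern of a tree. Such bands exist because $H$ is connected and $n\ge3$. Then $A\cup E$ is a disk, and we let $T$ be its collar in $M^{+}$. The new $H$ is diffeomorphic to $H\cup E$, which is connected.

Suppose instead that $E$ consists of $0$-handles. Let $A$ be a disk in the interior of $H$, or empty if $H$ is. Let $T$ consist of collars on the disks of $A\cup E$, joined by a tree of tubes in $M^{+}$. Both $H$ and the component of $M^{+}$ are connected afterwards.

After $\mu$ steps $K^{+}$ is empty, and each component of $M^{+}$ has connected boundary $H$. Give the component a handle decomposition relative to $H$, ordered by index, with no $0$-handle and one $(n+1)$-handle. Its intermediate levels are connected.

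For $j=1,\dots,n+1$ in turn, join the $j$-handles, if there are any, by a tree of tubes running along the current boundary. The result is a ball $T$. As the tubes lie along the boundary, removing $T$ leaves a manifold diffeomorphic to the union of the later handles. Thus at most $n+1$ further steps exhaust the component.

In total we have used $s\le\mu+c(n+1)$ balls. The interior of $M$ is the disjoint union of the interiors of the balls $T$ and of the hypersurfaces $A'$. Additivity of the compactly supported Euler characteristic gives:
\begin{equation*}
\chi(M,K)=(-1)^{n+1}s+\sum\chi(A',\bd A')=(-1)^{n+1}s+\chi(P')-\chi(P).
\end{equation*}
This is the asserted formula.\qed

\section{A filling with large Euler characteristic}\label{sec:filling}

Here we prove Theorem \ref{thm:filling}. We use the following results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:bem} Suppose two contact structures agree near a closed set, are overtwisted on its connected complement, and are homotopic as almost contact structures relative to it. Then they are isotopic relative to it \cite{BEM}.
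\item\label{f:large} If $\alpha_{3}$ is an overtwisted contact form on a $3$-manifold $Y_{3}$, then $\alpha_{3}+\lambda_{\mathrm{std}}$ is overtwisted on the product of $Y_{3}$ with a sufficiently large ball in $\C^{3}$ \cite{CMP}.
\item\label{f:concordance} There is a Weinstein structure on $S^{7}\times[0,1]$ whose positive end is standard, and whose negative end is the overtwisted structure in the standard formal class \cite{CMP}.
\item\label{f:pobd} A compact contact manifold with Weinstein convex boundary has a Weinstein partial open book \cite{BCHH}. In particular, there are Weinstein handles attached along the dividing set which turn both halves of the boundary into the page $R$, compatibly along $\bd R$.
\end{enumerate}

\subsection{An overtwisted convex hypersurface}\label{sec:ot-convex}

Let $R_{\pm}$ be Liouville domains with the same contact boundary $\Gamma$, and let $\Sigma=R_{+}\cup_{\Gamma}R_{-}$. Then $\Sigma\times S^{1}$ has an invariant contact structure, given by $\pm dt+\lambda_{\pm}$ over the completions of $R_{\pm}$. If $R_{+}=R_{-}=R$, this is $\bd(R\times T^{*}S^{1})$. Attaching a Weinstein handle $\mathfrak{h}$ to both $R_{+}$ and $R_{-}$ has the effect of attaching $\mathfrak{h}\times T^{*}S^{1}$ to $\Sigma\times S^{1}$.

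\begin{lemma}\label{lem:ot-convex}
There are acyclic Weinstein domains $R_{\pm}$ of dimension $8$ with the same boundary $\Gamma$, and a tubular neighborhood $U\subset\Gamma$ of a circle, such that $\Sigma\times S^{1}$ is overtwisted. It remains overtwisted after attaching handles along $\Gamma\setminus U$.
\end{lemma}
\begin{proof}
Let $D_{\rho}\subset\C^{3}$ be a large ball, and let $U=S^{1}\times D_{\rho}$ with the form $d\phi+\lambda_{\mathrm{std}}$.

Choose a starshaped domain $R^{0}_{+}\subset\C\times\C^{3}$ containing $D^{2}\times D_{\rho}$, with $U=\bd D^{2}\times D_{\rho}$ in its boundary. Similarly choose a domain in $T^{*}S^{1}\times\C^{3}$ containing $\set{|p|\le1}\times D_{\rho}$, with $U=\set{p=1}\times D_{\rho}$ in its boundary. Attach a $2$-handle to the latter, away from $U$, to obtain a standard ball $R^{0}_{-}$.

We have two contact embeddings of $U$ in the standard $S^{7}$. The only formal invariant of such an embedding is the induced framing of the contact distribution, an element of $\pi_{1}\mathrm{U}(3)=\Z$. For the second embedding it can be changed at will through the framing of the $2$-handle, so we may assume the invariants agree.

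Take the connected sum of each $\bd R^{0}_{\pm}$, away from $U$, with the overtwisted sphere of \ref{f:concordance}. By \ref{f:bem} the two results are contactomorphic relative to $U$; call them $\Gamma_{\mathrm{ot}}$. By \ref{f:concordance} there are collections of handles $\mathcal{H}_{\pm}$, attached to $\Gamma_{\mathrm{ot}}\setminus U$, which recover $\bd R^{0}_{\pm}$.

Their attaching loci are isotropic, hence generically disjoint. Let $\Gamma$ be the result of attaching both collections. Then $\Gamma$ bounds:
\begin{equation*}
R_{+}=R^{0}_{+}\cup\mathcal{H}_{-}\quad\text{and}\quad R_{-}=R^{0}_{-}\cup\mathcal{H}_{+}.
\end{equation*}
Both are acyclic, since the handles in $\mathcal{H}_{\pm}$ cancel homologically.

Let $g$ be a positive function on $\C$, and on $\set{p\ge-1}\subset T^{*}S^{1}$, which equals the Liouville radius where this is at least $1$ and is at most $1$ elsewhere. No handle meets $U$. Therefore $\widehat{R}_{\pm}$ contain the regions in which the $\C^{3}$-coordinate is $\sqrt{g}\,x$ with $x\in D_{\rho}$. On these regions the contact form divided by $g$ is:
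\begin{equation*}
g^{-1}(dt+\lambda_{\C})+\lambda_{\mathrm{std}}(x)\quad\text{and}\quad g^{-1}(-dt+p\,d\phi)+\lambda_{\mathrm{std}}(x).
\end{equation*}
They fit together along $U\times S^{1}$ into $(Y_{3}\times D_{\rho},\alpha_{3}+\lambda_{\mathrm{std}})$, where $\alpha_{3}$ does not depend on $\rho$. In $Y_{3}$, the circle $\set{p=0}$ bounds an overtwisted disk in each slice $\set{t=\mathrm{const}}$. Now apply \ref{f:large}.
\end{proof}

\begin{lemma}\label{lem:round}
There is a closed overtwisted $9$-manifold $Y_{\mathrm{ot}}=\Sigma'\times S^{1}$, and a Legendrian $K=\bd M$ in it, where $M$ is a disjoint union of copies of $D^{4}\times S^{1}$ attached equivariantly, such that:
\begin{equation*}
Y_{\mathrm{ot}}(K,M)\cong\bd(R\times T^{*}S^{1})
\end{equation*}
compatibly with the projections to $S^{1}$. Here $R$ is a connected Weinstein domain with stably trivial tangent bundle.
\end{lemma}
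\begin{proof}
Apply \ref{f:pobd} to the invariant structure on $\Sigma\times[0,1]$, with $\Sigma$ as in Lemma \ref{lem:ot-convex}. We obtain handles which turn $\bd(\Sigma\times[0,1])$ into the double of a Weinstein domain $R$.

Attach the subcritical handles first. By the $h$-principle they can be moved off $U$. Let $\Sigma'$ be the result. It is connected, and $\Sigma'\times S^{1}$ is overtwisted. The critical handles can be attached simultaneously, and their products with $T^{*}S^{1}$ form $T^{*}M$.

Finally, $TR$ is the restriction of a complex bundle on $\Sigma\times[0,1]$. It is stably trivial because $\Sigma$ is a homology $8$-sphere and $R$ has the homotopy type of a $4$-complex.
\end{proof}

\subsection{Liouville fillings of spheres}

\begin{lemma}\label{lem:mcduff}
There are arbitrarily large $m$ for which there is an admissible domain $W_{1}^{10}$ with $\chi(W_{1})=1+2m$, whose boundary is $S^{9}$ with a contact structure in the standard formal class. It has trivial tangent bundle and smooth handles of index at most $6$.
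\end{lemma}
\begin{proof}
Let $N$ be the Brieskorn homology sphere of type $(2,3,7)$. It is a compact quotient of $PSL_{2}(\R)$, so $N\times[0,1]$ is a Liouville domain \cite{McD,Gei}.

Give $T^{*}S^{3}$ the Liouville structure of \S\ref{sec:cotangent} defined by an aperiodic vector field on $S^{3}$ \cite{Kup}. Then the product of $N\times[0,1]$ with $T^{*}S^{3}$ is aperiodic. It is diffeomorphic to $N\times S^{3}\times D^{4}$, and its tangent bundle is trivial.

We perform framed surgeries on its boundary $N\times S^{3}\times S^{3}$. As $N$ is a surgery on a knot, one $2$-handle kills the fundamental group. One $3$-handle kills the resulting $H_{2}=\Z$. Three $4$-handles kill $H_{3}=\Z^{3}$. These handles are subcritical, so they can be made Weinstein. We obtain an admissible domain $W_{0}$, bounded by a homotopy sphere, with:
\begin{equation*}
\chi(W_{0})=0+1-1+3=3.
\end{equation*}

The group of homotopy $9$-spheres is finite \cite{KM}, and so is $\pi_{9}(\mathrm{SO}(9)/\mathrm{U}(4))$. Hence the boundary connected sum $W_{1}$ of $m$ copies of $W_{0}$ has the required boundary whenever $m$ is sufficiently divisible.
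\end{proof}

\subsection{Proof of Theorem \ref{thm:filling}}

The order of the choices matters.

First fix $Y_{\mathrm{ot}}$, $K$ and $M$ as in Lemma \ref{lem:round}. Let $c$ be the number of components of $M$, and fix a Weinstein page $P_{\mathrm{ot}}$ of $Y_{\mathrm{ot}}$.

Second, choose $W_{1}$ as in Lemma \ref{lem:mcduff} with $2m>\chi(P_{\mathrm{ot}})$. Form $Y=Y_{\mathrm{ot}}\#\bd W_{1}$ away from $K$. By \ref{f:bem}, $Y$ is contactomorphic to $Y_{\mathrm{ot}}$, so it too has an open book with page $P_{\mathrm{ot}}$. Use Lemma \ref{lem:general-position} to put $K\subset Y$ in general position for this open book, and let $\mu$ be the number of singular heights.

Third, let $Y_{d}\to Y$ be the $d$-fold cyclic cover determined by the $S^{1}$ factor of $Y_{\mathrm{ot}}$. It has an open book whose page has Euler characteristic $d\chi(P_{\mathrm{ot}})$. The preimage $K_{d}$ of $K$ is in general position with the \emph{same} $\mu$ singular heights, since the events at each height are the $d$ lifts of one event. The corresponding cover $M_{d}$ again consists of $c$ copies of $D^{4}\times S^{1}$, one over each component of $M$. In particular $\chi(M_{d},K_{d})=0$.

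Proposition \ref{prop:few}, with $n=4$, gives a Weinstein page $P$ of $Y_{d}(K_{d},M_{d})$ with:
\begin{equation*}
\chi(P)\le d\chi(P_{\mathrm{ot}})+\mu+5c.
\end{equation*}
On the other hand, $Y_{d}(K_{d},M_{d})$ is the $d$-fold cover of $\bd(R\times T^{*}S^{1})\#\bd W_{1}$. It therefore bounds the boundary connected sum $W$ of $R\times T^{*}S^{1}$ with $d$ copies of $W_{1}$, and:
\begin{equation*}
\chi(W)=2md.
\end{equation*}
For large $d$ we have $\chi(P)<\chi(W)$. The remaining properties of $W$ are inherited from its summands.\qed

\section{An open book for the standard sphere}\label{sec:sphere}

In this section we deduce Theorem \ref{thm:sphere}. Fix $W$ and $P$ as in Theorem \ref{thm:filling}, let $n\ge9$, and put $k=n-4$. We will stabilize $W$ and attach handles to it, keeping track of the difference between the Euler characteristics of the page and the filling.

\subsection{Suspension}\label{sec:suspension}

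\begin{lemma}\label{lem:suspension}
The contact manifold $\bd(W\times\C^{k})$ has an open book whose page $P_{1}$ is obtained from $W\times T^{*}S^{k-1}$ by attaching one Weinstein handle of index $j+k$ for each $j$-handle of $P$. In particular $P_{1}$ is admissible after a homotopy, and:
\begin{equation}\label{eq:defect}
\chi(P_{1})-\chi(W)=(-1)^{k}(\chi(P)-\chi(W)).
\end{equation}
Over $W\times S^{2k-1}$ the open book is pulled back from an open book of $S^{2k-1}$.
\end{lemma}
\begin{proof}
Let $F_{0}$ be the function of \S\ref{sec:functions} for the given open book of $\bd W$, and let $r$ be the radial coordinate of $\widehat{W}$. Let $\beta$ be a cut-off function, equal to $1$ near $0$ and to $0$ on $[1,\infty]$. Writing $w=x+iy\in\C^{k}$, define:
\begin{equation*}
F=\sum w_{j}^{2}+\epsilon\,\beta(|w|^{2}/r)\,F_{0}.
\end{equation*}
This is smooth and homogeneous off the core of $\widehat{W}\times\C^{k}$.

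Where $\beta$ is locally constant, the bracket in \eqref{eq:bracket} is:
\begin{equation*}
4|w|^{2}+\epsilon^{2}\beta^{2}\set{\Re F_{0},\Im F_{0}}>0.
\end{equation*}
Elsewhere $r$ is comparable to $|w|^{2}$, and the bracket is $(4+O(\epsilon))|w|^{2}$. So for small $\epsilon$ the function $F$ defines an open book, with completed page $\set{F=1}$.

On this page consider the continuous function $g=(|x|^{2}-|y|^{2})/r$, with values in $(-\infty,\infty]$. Where $g\ge1$ we have $F=\sum w_{j}^{2}$, so the page agrees with $\widehat{W}\times T^{*}S^{k-1}$, with its product Liouville form. Where $g<\infty$, the vector field $X$ of \S\ref{sec:vector-field} satisfies:
\begin{equation*}
dg(X)=(4+O(\epsilon))|w|^{2}/r.
\end{equation*}
Since $X$ is a negative multiple of $Z$, the core of the page has a Morse decomposition into two sets. The lower one lies in $\set{g=\infty}$ and is the core of $W\times T^{*}S^{k-1}$. The upper one lies in $\set{w=0}$ and is the core of $P$.

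At a zero in $\set{w=0}$, the linearization of $X$ in the $w$-directions has $k$ eigenvalues near $2$ and $k$ eigenvalues near $-2$. Hence the zero is hyperbolic, and its index exceeds its index in $P$ by $k$. This proves the handle description.

Equation \eqref{eq:defect} follows from $\chi(S^{k-1})=1-(-1)^{k}$. For admissibility, use a Morse vector field on $S^{k-1}$.
\end{proof}

Attach a $1$-handle to $\C^{k}$ at two points of the binding in $S^{2k-1}$. The result is $\C^{k-1}\times T^{*}S^{1}$. Apply \ref{o:handle} to the product of this handle with $W$. We find that:
\begin{equation*}
Y_{2}=\bd(W\times\C^{k-1}\times T^{*}S^{1})
\end{equation*}
has an admissible page $P_{2}$, obtained from $P_{1}$ by attaching the product of $W$ with a $1$-handle. Thus $\chi(P_{2})=\chi(P_{1})-\chi(W)$. Since $k\equiv n$ mod $2$, equation \eqref{eq:defect} gives:
\begin{equation}\label{eq:P2}
(-1)^{n}\chi(P_{2})<0.
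\end{equation}
Note also that $P_{2}$ is connected and has smooth handles of index at most $6+(k-1)=n+1$.

\subsection{Identifying the contact manifold}

The contact boundary of a Liouville domain is not determined by the symplectomorphism type of its completion. The factor $T^{*}S^{1}$ was introduced in order to remove this ambiguity.

\begin{lemma}\label{lem:mather}
If Liouville domains $E_{0},E_{1}$ have symplectomorphic completions, then $\bd(E_{0}\times T^{*}S^{1})$ and $\bd(E_{1}\times T^{*}S^{1})$ are contactomorphic.
\end{lemma}
\begin{proof}
Given a contact embedding $f:N\to\operatorname{Int}N$ of a compact contact manifold, let $\mathcal{T}(f)$ be the closed contact manifold obtained from $N\setminus\operatorname{Int}f(N)$ by gluing its two boundaries with $f$. By Gray's theorem it depends only on the isotopy class of $f$.

If $f:N_{0}\to\operatorname{Int}N_{1}$ and $f':N_{1}\to\operatorname{Int}N_{0}$, then $\mathcal{T}(f'f)\cong\mathcal{T}(ff')$. Indeed, both are obtained by gluing $N_{1}\setminus f(N_{0})$ and $N_{0}\setminus f'(N_{1})$ cyclically.

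We may assume the symplectomorphism is exact \cite[Lemma 11.2]{CE}. It then identifies the contact manifolds $\widehat{E}_{i}\times\R$. On this one manifold we have two contracting contact flows $\psi_{i}^{t}$, generated by $-Z_{i}-z_{i}\bd_{z_{i}}$, with compact starshaped domains $N_{i}$.

For every $a>0$ we have $\mathcal{T}(\psi_{i}^{a})\cong\bd(E_{i}\times T^{*}S^{1})$. To see this, use the flow to parametrize the quotient by $\bd N_{i}\times\R/a\Z$. The contact form becomes proportional to $\lambda_{i}+dz_{i}-z_{i}\,dt$, and the term $dz_{i}$ can be scaled to zero through contact forms.

Forward orbits of compact sets under either flow are relatively compact. Hence, for large $a$, the maps $\psi_{0}^{a}\psi_{1}^{s}$ send $N_{0}$ into its interior for all $s\ge0$, and $\psi_{0}^{a}(N_{1})\subset\operatorname{Int}N_{0}$. The same holds with the indices exchanged. Therefore:
\begin{equation*}
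\mathcal{T}(\psi_{0}^{a})\cong\mathcal{T}(\psi_{0}^{a}\psi_{1}^{a})\cong\mathcal{T}(\psi_{1}^{a}\psi_{0}^{a})\cong\mathcal{T}(\psi_{1}^{a}).\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:sphere}}\label{sec:proof-sphere}

By \cite[Theorem 1.1]{EOY}, if a Liouville manifold of dimension $2j-2\ge4$ has smooth handles of index at most $j$, then its product with $\C$ is symplectomorphic to a Weinstein manifold. Their construction uses any exhausting Morse function with these indices, so the Weinstein manifold can be taken of finite type in our situation.

Thus $\widehat{W}\times\C$ is symplectomorphic to the completion of a Weinstein domain $W'$ of dimension $12$. By Lemma \ref{lem:mather}, $Y_{2}$ bounds the Weinstein domain:
\begin{equation*}
E=W'\times\C^{k-2}\times T^{*}S^{1}.
\end{equation*}
This domain has $\chi(E)=0$, stably trivial tangent bundle, and handles of index at most $7$.

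We make $E$ contractible by attaching framed handles of index at most $8$. Handles of index at most $7$ kill $\pi_{1},\dots,\pi_{6}$. The result has the homotopy type of a wedge of $7$-spheres, and we fill these in with $8$-handles.

All these handles can be attached along the binding. At each step the page has smooth handles of index at most $n+1$. The contact manifold is therefore obtained from a neighborhood of the binding by attaching smooth handles of index at least $n-1\ge8$. Similarly, the filling is obtained from its boundary by handles of index at least $2n+2-8\ge12$. Hence the binding is connected, and its homotopy groups surject onto those of the filling in degrees up to $7$.

We may thus attach each handle to the page, with a framing over which the stable trivialization coming from the filling extends. Since $8<n$, it is subcritical and can be made Weinstein. By \ref{o:handle} this attaches the desired handle to the filling, and it changes the Euler characteristics of the page and the filling by the same amount.

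In the end the filling is a contractible subcritical Weinstein domain with simply connected boundary. By the $h$-cobordism theorem and the uniqueness of subcritical Weinstein structures \cite[Chapter 14]{CE}, it is deformation equivalent to the standard ball. Its boundary is therefore the standard contact sphere. The final page $P_{3}$ is admissible, has connected boundary, and satisfies:
\begin{equation*}
\chi(P_{3})-1=\chi(P_{2})-\chi(E)=\chi(P_{2}).
\end{equation*}
By \eqref{eq:P2} we have $(-1)^{n}(\chi(P_{3})-1)<0$. This proves Theorem \ref{thm:sphere}, and with it Theorem \ref{thm:main}.\qed

\end{document}
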